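\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C^n}
\newcommand{\tp}{\widetilde\varphi}
\newcommand{\dbar}{\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Bergman Kernel Estimates on Weighted Fock Spaces]
{A Short Proof of Bergman Kernel Estimates on Weighted Fock Spaces in Several Complex Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Wang and Zeng proved off-diagonal decay and a near-diagonal lower
bound for the Bergman kernel of a Fock space on $\CC$ whose weight lies
at bounded distance from a $\mathcal C^2$ function with complex Hessian
of size $\rho^{-2}$. We give a short proof of both estimates from
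H\"ormander's $L^2$ theorem. The decay follows from an elementary lemma
on angles in Hilbert space, applied directly to the nonsmooth weight.
The lower bound follows by correcting one explicit function. The proof
uses neither the doubling hypothesis of the original theorem nor the
plurisubharmonicity of the original weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the setting}
Given a locally bounded measurable function $\varphi:\CC\to\mathbb R$,
consider the Hilbert space $L^2_\varphi$ with
\[
\langle f,g\rangle:=\int_{\CC}f\overline g\,e^{-2\varphi}\,dV,
\qquad \|f\|:=\langle f,f\rangle^{1/2}.
\]
The entire functions in $L^2_\varphi$ form a closed subspace
$F^2_\varphi$, the weighted Fock space. Its Bergman kernel $K_z^\varphi$
is determined by $f(z)=\langle f,K_z^\varphi\rangle$ for
$f\in F^2_\varphi$. The problem is to find the size of $K_z^\varphi(w)$
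near the diagonal and its rate of decay away from it.

For $n=1$ and $\Delta\varphi$ a doubling measure, such estimates are due
to Christ \cite{C91} and to Marzo and Ortega-Cerd\`a \cite{MO09}. In
higher dimensions, upper bounds were obtained by Delin \cite{D98},
Lindholm \cite{L01}, Dall'Ara \cite{DA15}, and Berger, Dall'Ara and Son
\cite{BDS}. For a Hessian bounded above and below by constants, the
near-diagonal lower bound is in Schuster and Varolin \cite{SV12}. Liu,
Wang and Zeng \cite{LWZ} recently proved both bounds for nonsmooth
weights with a variable curvature scale. Their theorem is the subject of
this note.

\subsection{Regularizable weights and the main theorem}
Following \cite{LWZ}, write $\rho\in\mathcal S$ if
$\rho:\CC\to(0,\infty)$ is Borel and, for some $c_0\geq1$,
\begin{equation}\label{rho}
c_0^{-1}\rho(z)\leq\rho(x)\leq c_0\rho(z)
\qquad\text{whenever } x\in B(z):=\{x:|x-z|<\rho(z)\}.
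\end{equation}
The Levi form of a function $u$ is denoted by
$L_u(x;\xi):=\sum_{j,k}\partial_j\dbar_ku(x)\,\xi_j\overline{\xi}_k$.

\begin{defn}\label{def}
Let $\rho\in\mathcal S$. A real function $\tp\in\mathcal C^2(\CC)$ is a
$\rho$-regularization of a measurable function $\varphi$ if there are
constants $D\geq0$ and $0<m\leq M$ such that, for all $x,\xi\in\CC$,
\begin{equation}\label{reg}
|\varphi(x)-\tp(x)|\leq D,\qquad
m\frac{|\xi|^2}{\rho(x)^2}\leq L_{\tp}(x;\xi)\leq M\frac{|\xi|^2}{\rho(x)^2}.
\end{equation}
\end{defn}

The K\"ahler metric $i\partial\dbar\tp$ defines the distance
$d_\varphi(z,w):=\inf_\gamma\int_0^1L_{\tp}(\gamma;\gamma')^{1/2}\,dt$,
where $\gamma$ runs over the piecewise $\mathcal C^1$ curves from $z$ to
$w$.

\begin{thm}\label{main}
Suppose that $\varphi$ has a $\rho$-regularization for some
$\rho\in\mathcal S$. There are constants $C_1,C_2,\varepsilon,r>0$,
depending only on $n,c_0,m,M,D$, for which
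\begin{align}
|K_z^\varphi(w)|&\leq C_1\frac{e^{\varphi(z)+\varphi(w)}}{\rho(z)^n\rho(w)^n}
e^{-\varepsilon d_\varphi(z,w)}
&&\text{for all }z,w\in\CC,\label{upper}\\
|K_z^\varphi(w)|&\geq C_2\frac{e^{\varphi(z)+\varphi(w)}}{\rho(z)^n\rho(w)^n}
&&\text{if }d_\varphi(z,w)<r.\label{lower}
\end{align}
\end{thm}

The main theorem of \cite{LWZ}, Theorem~1.2 there, asserts \eqref{upper}
and \eqref{lower} for the class $\mathcal W^*(\CC)$. That class is
defined by two further requirements: $\varphi$ is plurisubharmonic, and
the measure $(i\partial\dbar\tp)^n$ is doubling. The bound on
$\varphi-\tp$ is imposed there almost everywhere, but it then holds
everywhere, since a plurisubharmonic function is the limit of its means
over shrinking balls. Hence Theorem~\ref{main} contains that result. The
applications to Hankel operators in \cite{LWZ} are not treated here.

\subsection{The method and earlier work}
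The upper bounds in \cite{D98,DA15,BDS} rest on exponentially weighted
estimates for the minimal solution of the $\dbar$ equation. So do those
in \cite{LWZ} and in the recent work of Hu, Wang and Zeng \cite{HWZ} on
the ball. In \cite{LWZ}, Delin's estimate is combined with a Greene--Wu
smoothing of the distance to treat $\tp$. The result is then transferred
to $\varphi$ by inverting a Toeplitz operator with Schur tests and a
Neumann series. The integrals that arise are controlled by the doubling
condition.

We need only the ordinary H\"ormander estimate, read as a bound for the
distance from a function to $F^2_\varphi$. Such a bound survives any
bounded change of the weight, so no transfer is required. For a
truncated exponential $W$ of the distance, it shows that both
$WF^2_\varphi$ and $W^{-1}F^2_\varphi$ lie within $30^\circ$ of
$F^2_\varphi$, and Lemma~\ref{angle} turns this into \eqref{upper}.
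Conjugation by exponential weights goes back to Combes and Thomas
\cite{CT73}; see \cite{BC00} for its use with Bergman projections. The
conclusion of Lemma~\ref{angle} is an inf--sup condition in the sense of
Babu\v ska \cite{B71}. It amounts to a bound for an oblique projection,
and the link between such bounds and angles is classical; see
\cite{CM10}. I have not found the lemma applied to Bergman kernels
before.

For \eqref{lower} we keep the familiar plan of
\cite{T90,SV12,LWZ,HWZ}: construct a peak function with a logarithmic
pole in the weight, as Bombieri did \cite{B70}, and then move off the
diagonal. Two standard devices shorten it. First, the radial gauge from
the Poincar\'e lemma gives an explicit almost holomorphic peak, in the
spirit of Donaldson \cite{Do96}. This replaces the bounded local
potentials of \cite{LWZ}. Second, we flatten the logarithm by a concave
function so that it is bounded above. This replaces the second use of
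Delin's estimate and of doubling in \cite{LWZ}.

Section~\ref{pre} contains a mean value inequality, H\"ormander's
theorem and the Hilbert space lemma. Section~\ref{est} proves
Theorem~\ref{main}. From now on $\varphi,\tp,\rho$ are as in
Definition~\ref{def}. We write $A\lesssim B$ if $A\leq CB$ with $C$
depending only on $n,c_0,m,M,D$, and $A\simeq B$ if also $B\lesssim A$.
In particular, $e^{\varphi}\simeq e^{\tp}$.

\section{Preliminaries}\label{pre}

By \eqref{rho} and \eqref{reg},
\begin{equation}\label{loc}
\frac{m}{c_0^2}\,\frac{|\xi|^2}{\rho(z)^2}\leq L_{\tp}(x;\xi)\leq
Mc_0^2\,\frac{|\xi|^2}{\rho(z)^2},\qquad x\in B(z).
\end{equation}
The upper bound gives the usual mean value inequality.

\begin{lem}\label{mean}
If $f$ is entire and $z\in\CC$, then
\[
|f(z)|^2e^{-2\varphi(z)}\lesssim\rho(z)^{-2n}\int_{B(z)}|f|^2e^{-2\varphi}\,dV.
\]
\end{lem}

\begin{proof}
Put $q(x):=Mc_0^2|x-z|^2/\rho(z)^2$. By \eqref{loc}, $q-\tp$ is
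plurisubharmonic on $B(z)$, and hence so is $|f|^2e^{2(q-\tp)}$. Apply
the submean value property and use $0\leq q\leq Mc_0^2$ on $B(z)$.
\end{proof}

Apart from textbook facts, the only result we quote is the following
case of \cite[Theorem~$2.2.1'$]{H65}.

\begin{thm}[H\"ormander]\label{hor}
Let $\Phi$ be plurisubharmonic on $\CC$, and let $\lambda>0$ be a
continuous function with
$i\partial\dbar\Phi\geq\lambda\,i\partial\dbar|x|^2$ in the sense of
distributions. For every $\dbar$-closed $(0,1)$-form $\theta$ with
$L^2_{\mathrm{loc}}$ coefficients, there is $u\in L^2_{\mathrm{loc}}$
with $\dbar u=\theta$ and
\[
\int_{\CC}|u|^2e^{-\Phi}\,dV\leq\int_{\CC}\lambda^{-1}|\theta|^2e^{-\Phi}\,dV,
\]
provided that the right side is finite.
\end{thm}

We use it in the following form.

\begin{lem}\label{approx}
Suppose that $\tp+G$ is plurisubharmonic and that $v$ is locally
Lipschitz on $\CC$. There is an entire function $f$ such that
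\[
\int_{\CC}|v-f|^2e^{-2\varphi-G}\,dV\lesssim
\int_{\CC}\rho^2|\dbar v|^2e^{-2\varphi-G}\,dV,
\]
provided that the right side is finite.
\end{lem}

\begin{proof}
The least eigenvalue $\lambda$ of $L_{\tp}$ is continuous, and
$\lambda\geq m\rho^{-2}$. Apply Theorem~\ref{hor} with this $\lambda$,
with $\Phi=\tp+(\tp+G)$ and with $\theta=\dbar v$. Then $v-u$ agrees
almost everywhere with an entire function $f$. Finally, replace
$e^{-2\tp}$ by $e^{-2\varphi}$ on both sides.
\end{proof}

The next lemma is the source of the exponential decay.

\begin{lem}\label{angle}
Let $P$ be the orthogonal projection of a Hilbert space onto a closed
subspace $F$, and put $Q:=I-P$. Let $W$ be a bounded positive operator
with bounded inverse, and assume that
\begin{equation}\label{thirty}
\|QWf\|\leq\tfrac12\|Wf\|
\quad\text{and}\quad
\|QW^{-1}f\|\leq\tfrac12\|W^{-1}f\|
\qquad\text{for all } f\in F.
\end{equation}
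Then for each nonzero $f\in F$ there is a nonzero $h\in F$ with
\[
\|Wf\|\,\|W^{-1}h\|\leq2|\langle f,h\rangle|.
\]
\end{lem}

\begin{proof}
For $h\in F$ we have
$\langle PW^{-1}h,h\rangle=\langle W^{-1}h,h\rangle\geq\|W\|^{-1}\|h\|^2$,
so $PW^{-1}$ maps $F$ onto $F$. Choose $h\in F$ with $PW^{-1}h=PWf$, and
put $u:=Wf$ and $v:=W^{-1}h$. By \eqref{thirty},
$\|Pu\|\geq\frac{\sqrt3}2\|u\|$ and $\|Pv\|\geq\frac{\sqrt3}2\|v\|$.
Since $Pv=Pu\neq0$, we have $h\neq0$ and
\[
|\langle f,h\rangle|=|\langle u,v\rangle|
\geq\|Pu\|\,\|Pv\|-\|Qu\|\,\|Qv\|
\geq\bigl(\tfrac34-\tfrac14\bigr)\|u\|\,\|v\|.\qedhere
\]
\end{proof}

\section{Estimates for the Bergman Kernel}\label{est}

\begin{prop}[Global upper estimate]\label{up}
Estimate \eqref{upper} holds.
\end{prop}

\begin{proof}
Fix $z,w\in\CC$. For $0<\varepsilon\leq1$, to be chosen below, set
\[
W(x):=\exp\bigl(\varepsilon\min\{d_\varphi(z,x),d_\varphi(z,w)\}\bigr).
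\]
Both $W$ and $W^{-1}$ are bounded, $W(z)=1$, and
$W(w)=e^{\varepsilon d_\varphi(z,w)}$. Measuring line segments with
\eqref{loc}, we get
\[
|\log W(y)-\log W(y')|\leq\varepsilon d_\varphi(y,y')
\leq\varepsilon c_0\sqrt M\,\frac{|y-y'|}{\rho(x)},\qquad y,y'\in B(x).
\]
Thus $W$ is locally Lipschitz,
$\rho|\dbar W^{\pm1}|\lesssim\varepsilon W^{\pm1}$ almost everywhere,
and $W\simeq W(x)$ on $B(x)$. The last property and Lemma~\ref{mean}
give
\begin{equation}\label{eval}
W(x)^{\pm1}|f(x)|\lesssim\frac{e^{\varphi(x)}}{\rho(x)^n}\,\|W^{\pm1}f\|,
\qquad f\in F^2_\varphi,\quad x\in\CC.
\end{equation}

Let $f\in F^2_\varphi$, and apply Lemma~\ref{approx} with $G=0$ and
$v=W^{\pm1}f$. As $v\in L^2_\varphi$, the entire function it provides
belongs to $F^2_\varphi$. Therefore
\[
\operatorname{dist}(W^{\pm1}f,F^2_\varphi)
\lesssim\bigl\|\rho f\,|\dbar W^{\pm1}|\bigr\|
\lesssim\varepsilon\|W^{\pm1}f\|.
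\]
We may thus fix $\varepsilon$, depending only on $n,c_0,m,M,D$, so that
\eqref{thirty} holds for $F=F^2_\varphi\subset L^2_\varphi$ and
multiplication by $W$.

If $K_z^\varphi=0$, there is nothing to prove. Otherwise
Lemma~\ref{angle}, the reproducing property and \eqref{eval} at $x=z$
give a nonzero $h\in F^2_\varphi$ with
\[
\|WK_z^\varphi\|\,\|W^{-1}h\|\leq2|h(z)|
\lesssim\frac{e^{\varphi(z)}}{\rho(z)^n}\,\|W^{-1}h\|.
\]
Cancel $\|W^{-1}h\|$ and use \eqref{eval} at $x=w$ to conclude that
\[
e^{\varepsilon d_\varphi(z,w)}|K_z^\varphi(w)|
\lesssim\frac{e^{\varphi(w)}}{\rho(w)^n}\,\|WK_z^\varphi\|
\lesssim\frac{e^{\varphi(z)+\varphi(w)}}{\rho(z)^n\rho(w)^n}.\qedhere
\]
\end{proof}

For the lower estimate, fix $z$ and put $\tau(x):=z+\rho(z)x$. Replace
$\varphi,\tp,\rho$ by
\[
\varphi\circ\tau-\tp(z),\qquad\tp\circ\tau-\tp(z),\qquad\rho\circ\tau/\rho(z).
\]
This preserves $c_0,m,M,D$ and makes $\tau$ an isometry between the two
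distances. The new kernel is
$\rho(z)^{2n}e^{-2\tp(z)}K^\varphi_{\tau(y)}(\tau(x))$, so
\eqref{lower} is unchanged. We may therefore assume that
\begin{equation}\label{norm}
z=0,\qquad\rho(0)=1,\qquad\tp(0)=0.
\end{equation}
Then $\mathbb B:=B(0)$ is the unit ball, and $\rho\simeq1$ on
$\mathbb B$. Define a function $\Psi\in\mathcal C^1(\CC)$ by
\[
\Psi(x):=2\int_0^1\sum_{j=1}^nx_j(\partial_j\tp)(tx)\,dt.
\]
Its real part is $\int_0^1\frac{d}{dt}\tp(tx)\,dt$. Moreover,
$\dbar_k\Psi(x)=2\int_0^1t\sum_jx_j(\partial_j\dbar_k\tp)(tx)\,dt$
involves only the complex Hessian of $\tp$. Hence, by \eqref{loc},
\begin{equation}\label{Psi}
\Psi(0)=0,\qquad\operatorname{Re}\Psi=\tp,\qquad
|\dbar\Psi(x)|\leq Mc_0^2|x|\quad\text{for }x\in\mathbb B.
\end{equation}

\begin{lem}\label{peak}
Under \eqref{norm}, there is $f\in F^2_\varphi$ with $f(0)=1$ and
$\|f\|\lesssim1$.
\end{lem}

\begin{proof}
Put $a:=m/(nc_0^2)$ and
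\[
G(x):=n\,\kappa(\log|x|^2),\qquad
\kappa(s):=\begin{cases}s,&s\leq0,\\ a^{-1}\arctan(as),&s>0.\end{cases}
\]
Then $\kappa\in\mathcal C^2(\mathbb R)$, $\kappa'>0$, $\kappa''\geq-a$
and $\kappa\leq\pi/(2a)$. In particular, $e^{-G}\gtrsim1$ on $\CC$, and
$e^{-G}=|x|^{-2n}$ on $\mathbb B$.

We check that $\tp+G$ is plurisubharmonic. This is clear on $\mathbb B$.
Let $|x|\geq1$. Either $\rho(x)\leq|x|$, or $0\in B(x)$ and then
$\rho(x)\leq c_0$ by \eqref{rho}. In both cases $\rho(x)\leq c_0|x|$.
The function $\log|x|^2$ is plurisubharmonic and
$|\partial\log|x|^2|=1/|x|$, so the chain rule gives
\[
L_G(x;\xi)\geq-na\frac{|\xi|^2}{|x|^2}\geq-m\frac{|\xi|^2}{\rho(x)^2}
\geq-L_{\tp}(x;\xi),
\]
as required.

Now let $v(x):=\max\{1-|x|^2,0\}\,e^{\Psi(x)}$. This is a Lipschitz
function that vanishes outside $\mathbb B$. By \eqref{Psi}, we have
$v(0)=1$, $\|v\|\lesssim1$, and $|\dbar v|e^{-\varphi}\lesssim|x|$ on
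$\mathbb B$. Lemma~\ref{approx} gives an entire $f$ with
\[
\int_{\CC}|v-f|^2e^{-2\varphi-G}\,dV\lesssim
\int_{\mathbb B}|x|^{2-2n}\,dV\lesssim1.
\]
Since $v-f$ is continuous and $|x|^{-2n}$ is not integrable near $0$, it
follows that $f(0)=v(0)=1$. Since $e^{-G}\gtrsim1$, it also follows that
$\|f\|\leq\|v\|+\|v-f\|\lesssim1$.
\end{proof}

\begin{prop}[Near-diagonal lower estimate]\label{low}
Estimate \eqref{lower} holds.
\end{prop}

\begin{proof}
Assume \eqref{norm} and set $g:=K_0^\varphi e^{-\Psi}$, so that
$|g|=|K_0^\varphi|e^{-\tp}$. With $f$ as in Lemma~\ref{peak},
\[
g(0)=\|K_0^\varphi\|^2\geq|f(0)|^2/\|f\|^2\gtrsim1.
\]
On $\mathbb B$, Proposition~\ref{up} gives $|g|\lesssim1$, and then
\eqref{Psi} gives $|\dbar g|=|g|\,|\dbar\Psi|\lesssim|x|$.

For a unit vector $\xi\in\CC$, put $p(\zeta):=g(\zeta\xi)$. Subtracting
the Cauchy--Pompeiu formulas for $p(\zeta)$ and $p(0)$ in the unit disc,
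we obtain
\[
p(\zeta)-p(0)=\frac{\zeta}{2\pi i}\int_{|\eta|=1}\frac{p(\eta)\,d\eta}{\eta(\eta-\zeta)}
-\frac\zeta\pi\int_{|\eta|<1}\frac{\dbar p(\eta)}{\eta}\,\frac{dA(\eta)}{\eta-\zeta},
\]
where $dA$ is area measure. As $|p|\lesssim1$ and
$|\dbar p(\eta)/\eta|\lesssim1$, both integrals are $\lesssim1$ in
modulus for $|\zeta|\leq1/2$. Thus $|g(w)-g(0)|\lesssim|w|$ for
$|w|\leq1/2$. Consequently there is $r_0\in(0,1/2)$, depending only on
$n,c_0,m,M,D$, such that
\[
|K_0^\varphi(w)|e^{-\tp(w)}=|g(w)|\geq g(0)/2\gtrsim1,\qquad|w|<r_0.
\]
By \eqref{loc}, a curve from $0$ that reaches the sphere $|x|=r_0$ has
length at least $r:=\sqrt m\,r_0/c_0$. Hence $d_\varphi(0,w)<r$ implies
$|w|<r_0$. For these $w$ we have $\rho(w)\simeq1$, and also
$e^{\varphi(0)}\simeq1$, so the last display is \eqref{lower}.
\end{proof}

Propositions~\ref{up} and~\ref{low} together prove Theorem~\ref{main}.

\end{document}
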